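\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\tO}[1]{\tilde{\mathcal{O}}\left(#1\right)}
\newcommand{\PPr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Streaming Euclidean Clustering in $o(\log n)$ Space:\\ A Pigeonhole Proof}
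\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Woodruff, and Zhou (FOCS 2023) showed that a $(1+\eps)$-approximate Euclidean $(k,z)$-clustering of an insertion-only stream of $n$ points in $[\Delta]^d$ can be maintained in $\tO{\frac{dk}{\eps^2}}\cdot 2^{z\log z}\cdot\min\left(\frac{1}{\eps^z},k\right)\cdot\poly(\log\log(n\Delta))$ words. We give a short proof of this theorem. Each arriving point plays double or nothing with its weight, until it is discarded or becomes heavy relative to the points sampled before it. A pigeonhole argument shows that every sequence of heavy points is short. This deterministic fact replaces three steps of the original proof: the bound on the sum of the online sensitivities, the concentration bound for the number of samples, and the induction that ties the size of the sample to its accuracy. The only outside result we use is the existence of small offline coresets, which the original proof also uses.
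\end{abstract}

\section{Introduction}
Center-based clustering summarizes a dataset by a few representative locations. In the Euclidean $(k,z)$-clustering problem, we are given points $x_1,\ldots,x_n\in\mathbb{R}^d$ and look for a set $C\subset\mathbb{R}^d$ of at most $k$ centers that minimizes
\[\sum_{i=1}^n\min_{c\in C}\|x_i-c\|_2^z.\]
The exponent $z=1$ gives $k$-median and $z=2$ gives $k$-means.

\paragraph{Clustering in the streaming model.}
In an insertion-only stream, the points come from $[\Delta]^d$ and arrive one at a time, and we want a near-optimal clustering of every prefix using little memory. The usual tool is a coreset, a small weighted subset that nearly preserves the cost of every choice of centers. Coresets of size independent of $n$ exist~\cite{CLSS22}. The merge-and-reduce technique~\cite{BS80,HM04} maintains one on a stream, but it loses a factor polylogarithmic in the length of the stream.

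Cohen-Addad, Woodruff, and Zhou~\cite{CWZ23} reduced this loss to $\poly(\log\log(n\Delta))$. They shorten the stream by online sensitivity sampling, run merge-and-reduce on the sample, and use the resulting summary to estimate the sensitivities of later points. Kenneth-Mordoch and Sapir~\cite{KS25} state this combination as a black-box wrapper around a given online sampler. The remaining $\log\log$ factors were removed in~\cite{CWWZ25,WWXZ26} by adding a compressed encoding of the points to the same pipeline. Other online samplers for clustering~\cite{WY23,WZZ23} rely on an online bicriteria solution, which alone has $k\polylog(n\Delta)$ centers. Thus, to our knowledge, the proof in~\cite{CWZ23} is still the simplest route to its bound. Most of the work in that proof concerns the online sensitivities of the input, which suggests the following question.
\begin{quote}
\emph{Can the stream be shortened without estimating or summing its sensitivities?}
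\end{quote}

\subsection{Our Contributions}
We show that it can, and obtain a short proof of the main theorem of~\cite{CWZ23}. As in that paper, a word has $\Theta(\log(nd\Delta))$ bits, $\tO{f}$ means $f\cdot\polylog(f)$, and $z$ is a constant. Hidden constants and degrees of polynomials may depend on $z$.

\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]
\begin{restatable}[Theorem 1.1 of~\cite{CWZ23}]{theorem}{thmmain}
\label{thm:main}
Let $\eps\in(0,1)$, let $k\ge1$ be an integer, and let $z\ge1$ be a constant. There is a one-pass algorithm that reads a stream $x_1,\ldots,x_n\in[\Delta]^d$ using
\[\tO{\frac{dk}{\eps^2}}\cdot 2^{z\log z}\cdot\min\left(\frac{1}{\eps^z},k\right)\cdot\poly(\log\log(n\Delta))\]
words of memory and, with probability $1-\frac{1}{\poly(n)}$, outputs at every time $t\in[n]$ a $(1+\eps)$-approximate $(k,z)$-clustering of $x_1,\ldots,x_t$.
\end{restatable}
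\end{mdframed}

After two standard preliminaries, the proof consists of a pigeonhole argument (Lemma~\ref{lem:short}) and one Chernoff calculation (Lemma~\ref{lem:accurate}), and neither depends on the other. Figure~\ref{fig:compare} compares it with the original proof. Our memory bound includes all working space. The stored points also form a coreset for arbitrary centers in $\mathbb{R}^d$, as they do in~\cite{CWZ23}. The theorem does not need this, so we verify it in Appendix~\ref{app:coreset}. Like the algorithm of~\cite{CWZ23}, ours takes exponential time, and we do not reprove the sharper bounds of~\cite{CWWZ25,WWXZ26}.

\begin{figure}[!htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.19\textwidth}|p{0.43\textwidth}|p{0.27\textwidth}|}\hline
Step & Proof in~\cite{CWZ23} & This proof\\\hline\hline
Geometry & Sum of online sensitivities, via cost-doubling phases, charging to optimal clusterings, and harmonic sums & Pigeonhole on $k$ balls\\\hline
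Number of samples & Freedman's inequality, given good sensitivity estimates & The same pigeonhole bound\\\hline
Accuracy & Freedman's inequality, given good sensitivity estimates & A Chernoff bound, with no such hypothesis\\\hline
Sensitivity estimates & Induction over time on the success of the sampler and of the summary & Not needed\\\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}. Both also use a net of centers, merge-and-reduce, and the offline coresets of~\cite{CLSS22}.}
\label{fig:compare}
\end{figure}

\subsection{Technical Overview}
We keep the architecture of~\cite{CWZ23}: a sampler feeds a weighted sample $S$ to merge-and-reduce, and consults the resulting summary $Q$ because $S$ is too large to store. It suffices to show that $S$ approximates the input and that $|S|\le\poly(d,k,\frac1\eps,\log(n\Delta))$.

\paragraph{Comparing the sample with itself.}
The original analysis proves these two claims together. The sample is small and accurate if the sensitivities of the input are estimated well, and they are estimated well if the earlier sample was accurate and was summarized successfully. We separate the claims by comparing a new point only with $S$. We run merge-and-reduce deterministically, so $Q$ always approximates $S$, whether or not $S$ resembles the input.

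Call a weighted point \emph{heavy} if, for some set of centers, it costs more than a $\frac1\gamma$ fraction of what the current sample costs. A new point starts with weight one. Until it is heavy, we toss a fair coin and either double its weight or discard it. No single toss can then change any cost by much, which gives accuracy. Moreover, every sampled point is heavy when it is inserted, however the coins fall.

\paragraph{Heavy sequences are short.}
Consider sampled points that have the same weight and are at roughly the same distance $r$ from the centers that witness their heaviness. The witness of the last of them must be close to nearly all the others, so nearly all of them lie in $k$ balls of radius $r/3$. But no such ball holds many of them: the witness of the last point in the ball is far from the whole ball, and would have to pay for every earlier point in it.

\paragraph{Origins of the ideas.}
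Scoring an item against the previous samples, and bounding the sample through its own structure, goes back to the online row sampling of Cohen, Musco, and Pachocki~\cite{CMP16}, where the bound comes from a determinant; see also~\cite{KS25}. Stopping the sampling process in order to prove concentration is standard and is used in~\cite{CMP16,CWZ23}. The doubling rule is in the spirit of Morris's counter~\cite{Mor78} and of repeated subsampling in sparsification, e.g.,~\cite{Kou14}. Lemma~\ref{lem:short} is a weighted, sequential relative of the packing argument for $k$-center~\cite{Gon85}. Sequences of points and witnesses, grouped by distance scale, also appear in work on the scatter dimension~\cite{ABB23,BP24}. Our contribution is Lemma~\ref{lem:short} and the observation that it makes the sensitivity analysis unnecessary.

\subsection{Preliminaries}
We write $[n]=\{1,\ldots,n\}$, take $\log$ to base two, and write $a\approx_\alpha b$ if $e^{-\alpha}b\le a\le e^{\alpha}b$. The stream is fixed in advance, $n\ge2$ is known, and $X_t$ is the multiset $\{x_1,\ldots,x_t\}$. We assume $\eps\le\frac{1}{10}$ and rescale $\eps$ at the end.

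A \emph{center set} is a nonempty set $C\subset\mathbb{R}^d$ of at most $k$ points. Let $\dist(x,C)=\min_{c\in C}\|x-c\|_2$ and $\cost(x,C)=\dist(x,C)^z$. For a finite set $P$ with positive weights $w$, let $\cost(P,C)=\sum_{p\in P}w(p)\cost(p,C)$.

\begin{definition}[Coreset]
An \emph{$\alpha$-coreset} of $P$ is a subset $P'$ of its points, with new positive weights, such that $\cost(P',C)\approx_\alpha\cost(P,C)$ for every center set $C$.
\end{definition}

The following offline theorem is the only result that we use without proof. It is the one used in~\cite{CWZ23}, and we need only its existence statement. See~\cite{HHLX26} for the optimal size for each real $z\ge1$.

\begin{theorem}[\cite{CLSS22}]
\label{thm:offline}
For constant $z\ge1$ and every $\alpha\in(0,1)$, every finite multiset in $\mathbb{R}^d$ has an $\alpha$-coreset of at most $s(\alpha)=\tO{\frac{k}{\alpha^2}\cdot\min\left(\frac{1}{\alpha^z},k\right)}$ points.
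\end{theorem}

\paragraph{A grid of centers.}
Let $M=\lceil d\Delta/\eps^2\rceil$ and $G=\frac1M\mathbb{Z}^d\cap[-M,M]^d$, so that $[\Delta]^d\subset G$. Every point of $[-M,M]^d$ is within distance $\eps^2$ of $G$, and the distance between distinct points of $G$ lies in $[1/M,M^2]$. Let $\calC$ be the family of center sets contained in $G$. Then $\log|\calC|=\O{dk\log M}$, and we can enumerate $\calC$ using $\O{dk\log\frac1\eps}$ words. For $x\in[\Delta]^d$ and $C\in\calC$, the number $M^2\dist(x,C)^2$ is an integer of $\O{\log M}$ bits, so $\O{\log\frac M\alpha}$ bits suffice to evaluate $\cost(x,C)$ within a factor $e^{\pm\alpha}$.

\begin{lemma}
\label{lem:grid}
For every center set $C$ there is $C'\in\calC$ with $\dist(x,C')\le(1+2\eps)\dist(x,C)$ for all $x\in[\Delta]^d$.
\end{lemma}
\begin{proof}
Project each center onto the cube $[1,\Delta]^d$, which increases no distance to a point of $[\Delta]^d$. If a center is now within $\eps$ of some $y\in[\Delta]^d$, move it to $y$. Its distance to any other point of $[\Delta]^d$ was at least $1-\eps$ and grows by at most $\eps$. Otherwise, move it to the nearest point of $G$. Its distances were at least $\eps$ and grow by at most $\eps^2$.
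\end{proof}

\paragraph{Merge-and-reduce.}
We use the standard construction of~\cite{BS80,HM04}, finding each coreset by exhaustive search. The second paragraph of the proof only accounts for precision and working space.

\begin{lemma}
\label{lem:mr}
There is a deterministic data structure that receives a sequence $S$ of points of $[\Delta]^d$ with positive integer weights, and at all times holds a reweighted subset $Q$ of them with $\cost(Q,C)\approx_\eps\cost(S,C)$ for all $C\in\calC$. While $S$ has fewer than $2^h$ points and total weight $\poly(n)$, it uses $\tO{\frac{dk}{\eps^2}}\cdot\min\left(\frac{1}{\eps^z},k\right)\cdot\poly(h)$ words.
\end{lemma}
\begin{proof}
Let $K_j=\lceil 8j^2/\eps\rceil$. A new point forms a bucket on level $0$. Whenever level $j-1$ has two buckets, we replace their union $P$ by one bucket on level $j$. This bucket is a reweighted subset $P'$ of at most $s(1/K_j)$ points with $\cost(P',C)\approx_{4/K_j}\cost(P,C)$ for all $C\in\calC$. The set $Q$ is the union of all buckets, and its error is at most $\sum_{j\ge1}4/K_j<\eps$. A bucket on level $j$ represents $2^j$ points of $S$, so we hold $\O{h\cdot s(1/K_h)}$ points.

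To find $P'$, we keep the weights on level $j$ multiples of $u_j=1/(K_1\cdots K_j)$, with $u_0=1$. Then $P$ is a multiset scaled by $u_{j-1}$, so Theorem~\ref{thm:offline} gives a $(1/K_j)$-coreset of the required size. Rounding its weights up to multiples of $u_j$ adds at most $\cost(P,C)/K_j$ to the cost of any $C$, and so yields a $(2/K_j)$-coreset. Sending a single center to infinity shows that this coreset has at most twice the total weight of $P$. We enumerate all candidates $P'$ with this size, granularity, and weight bound. We accept the first one for which the ratio $\cost(P',C)/\cost(P,C)$, evaluated within a factor $e^{\pm1/K_j}$, is $\approx_{3/K_j}1$ for every $C\in\calC$, where $0/0=1$. The rounded coreset passes this test, and any candidate that passes has error at most $4/K_j$. The search holds one candidate and one center set at a time, and each weight has $\O{\log n+h\log K_h}$ bits, which gives the space bound.
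\end{proof}

\section{Double-or-Nothing Sampling and Insertion-Only Streams}
In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:sampling} presents the algorithm and bounds the size and the error of its sample. Section~\ref{sec:main} sets the parameters.

\subsection{Double-or-Nothing Sampling}
\label{sec:sampling}
The complete procedure is Algorithm~\ref{alg:main}. The costs in it are evaluated deterministically, within a factor $e^{\pm\eps}$.

\begin{algorithm}[!htb]
\caption{$(k,z)$-Clustering by Double-or-Nothing Sampling}
\label{alg:main}
\begin{algorithmic}[1]
\Require Stream $x_1,\ldots,x_n\in[\Delta]^d$, integer parameter $\gamma\ge1$
\Ensure A center set after every update
\State Initialize an empty summary $Q$ \Comment{Lemma~\ref{lem:mr}}
\For{$t=1,\ldots,n$}
\State $w\gets1$
\While{$w>0$ and $\gamma\cdot w\cdot\cost(x_t,C)\le\cost(Q,C)$ for all $C\in\calC$}
\State Toss a fair coin; set $w\gets2w$ on heads and $w\gets0$ on tails
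\EndWhile
\If{$w>0$}
\State Insert $x_t$ with weight $w$ into the summary
\EndIf
\State Output a set $C\in\calC$ that minimizes $\cost(Q,C)$
\EndFor
\end{algorithmic}
\end{algorithm}

The while loop ends because $\cost(x_t,\{0\})>0$. Let $S_t$ be the sequence of weighted points inserted during the first $t$ steps; it is not stored. By Lemma~\ref{lem:mr} and $e^{3\eps}<2$, two properties hold \emph{for every outcome of the coins}. If a coin is tossed while $x_t$ has weight $w$, then
\begin{equation}
\label{eq:light}
w\cdot\cost(x_t,C)\le\frac{2}{\gamma}\cdot\cost(S_{t-1},C)\qquad\text{for all }C\in\calC.
\end{equation}
If $x_t$ is inserted with weight $w$, then
\begin{equation}
\label{eq:heavy}
w\cdot\cost(x_t,C)>\frac{1}{2\gamma}\cdot\cost(S_{t-1},C)\qquad\text{for some }C\in\calC.
\end{equation}
We first show that \eqref{eq:heavy} forces the sample to be small.

\begin{lemma}[Heavy sequences are short]
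\label{lem:short}
Let $\beta\ge1$ and let $y_1,\ldots,y_N\in[\Delta]^d$ have weights $w_1,\ldots,w_N\in\{1,2,4,\ldots,2^L\}$. Suppose that each $i\in[N]$ has a witness $C_i\in\calC$ with
\[\sum_{j<i}w_j\dist(y_j,C_i)^z<\beta\cdot w_i\dist(y_i,C_i)^z.\]
Then $N\le(L+1)(3\log M+1)(k+1)(6^z\beta+1)$.
\end{lemma}
\begin{proof}
Each distance $\dist(y_i,C_i)$ is positive, so it lies in $[1/M,M^2]$. We can therefore split the indices into at most $(L+1)(3\log M+1)$ groups, each with a common weight $w$ and a common scale $r$ such that $r\le\dist(y_i,C_i)<2r$. Fix a group, ignore all other indices, and let $m=6^z\beta$. Since $m\cdot w(r/3)^z=\beta\cdot w(2r)^z$, the hypothesis implies that
\begin{equation}
\label{eq:few}
\text{for every $i$, fewer than $m$ indices $j<i$ have }\dist(y_j,C_i)\ge r/3.
\end{equation}
Apply \eqref{eq:few} to the last index of the group. It shows that all but at most $m+1$ points of the group lie in $k$ open balls of radius $r/3$. Now let $y_i$ be the last point in one of these balls. Every other point $y_j$ in that ball satisfies
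\[\dist(y_j,C_i)\ge\dist(y_i,C_i)-\|y_i-y_j\|_2>r-\frac{2r}{3}=\frac r3,\]
so by \eqref{eq:few} the ball holds at most $m+1$ points. Hence the group has at most $(k+1)(m+1)$ points.
\end{proof}

We next show that \eqref{eq:light} makes the sample accurate.

\begin{lemma}
\label{lem:accurate}
For every $t\in[n]$ and $C\in\calC$,
\[\PPr{\,|\cost(S_t,C)-\cost(X_t,C)|>\eps\cost(X_t,C)\,}\le2\exp\left(-\frac{\eps^2\gamma}{32}\right).\]
\end{lemma}
\begin{proof}
Let $a_i=\cost(x_i,C)$, $\mu=\sum_{i\le t}a_i$, and $b=8\mu/\gamma$. We may assume $\mu>0$, since otherwise both costs vanish. For $i\le t$, define
\[Z_i=\begin{cases}\cost(S_i,C)-\cost(S_{i-1},C)&\text{if }\cost(S_{i-1},C)\le2\mu,\\ a_i&\text{otherwise,}\end{cases}\]
and let $Z=\sum_{i\le t}Z_i$. If the second case never occurs, then $Z=\cost(S_t,C)$. If it first occurs at step $i$, then $Z\ge\cost(S_{i-1},C)>2\mu$. So it suffices to bound the probability that $|Z-\mu|>\eps\mu$.

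Condition on the coins tossed before step $i$. They determine the first power of two $W$ at which $x_i$ fails the test of the while loop. The point is inserted with weight $W$ with probability $1/W$, and is discarded otherwise. If $W=1$ or the second case occurs, then $Z_i=a_i$. Otherwise $Z_i\in\{0,Wa_i\}$ has mean $a_i$, and \eqref{eq:light} with $w=W/2$ gives $Wa_i\le b$. In all cases, $Z_i-a_i$ has conditional mean zero, absolute value at most $b$, and conditional variance at most $ba_i$.

Since $e^u\le1+u+u^2$ for $|u|\le1$, the conditional expectation of $e^{\lambda(Z_i-a_i)}$ is at most $e^{\lambda^2ba_i}$ whenever $|\lambda|\le1/b$. Applying this for $i=t,\ldots,1$ gives $\Ex{e^{\lambda(Z-\mu)}}\le e^{\lambda^2b\mu}$. By Markov's inequality with $\lambda=\pm\frac{\eps}{2b}$,
\[\PPr{|Z-\mu|>\eps\mu}\le2\exp\left(-\frac{\eps^2\mu}{4b}\right)=2\exp\left(-\frac{\eps^2\gamma}{32}\right).\qedhere\]
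\end{proof}

\subsection{\texorpdfstring{$(k,z)$}{(k,z)}-Clustering on Insertion-Only Streams}
\label{sec:main}
It remains to choose $\gamma$ and combine the lemmas.

\thmmain*
\begin{proof}
Let $\delta=n^{-c}$ for any constant $c\ge1$, and run Algorithm~\ref{alg:main} with
\[\gamma=\left\lceil\frac{32}{\eps^2}\ln\frac{4n|\calC|}{\delta}\right\rceil=\O{\frac{dk}{\eps^2}\log(nM)}.\]

\emph{Correctness.}
By Lemma~\ref{lem:accurate} and a union bound, with probability at least $1-\frac\delta2$ we have $\cost(S_t,C)\approx_{2\eps}\cost(X_t,C)$ for all $t\in[n]$ and $C\in\calC$. In that case, by Lemma~\ref{lem:mr}, the summary after each step $t$ satisfies
\begin{equation}
\label{eq:final}
\cost(Q,C)\approx_{3\eps}\cost(X_t,C)\qquad\text{for all }C\in\calC.
\end{equation}
Allowing for the error in evaluating costs, the cost of the output on $X_t$ is at most $e^{8\eps}\min_{C\in\calC}\cost(X_t,C)$. By Lemma~\ref{lem:grid}, this is at most $e^{8\eps}(1+2\eps)^z\le e^{10z\eps}$ times the optimum. Running the algorithm with $\frac{\eps}{20z}$ in place of $\eps$ gives a $(1+\eps)$-approximation.

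\emph{Space.}
Let $L=\lceil\log\frac{2n}{\delta}\rceil$, and abort if some point receives $L$ heads. This has probability at most $n2^{-L}\le\frac\delta2$, so the total failure probability is at most $\delta$. All weights are now at most $2^L=\poly(n)$. By \eqref{eq:heavy}, the sample satisfies the hypothesis of Lemma~\ref{lem:short} with $\beta=2\gamma$, so its length is always
\[\O{k\gamma L\log M}=\O{\frac{dk^2}{\eps^2}\log^3\frac{nd\Delta}{\eps}}.\]
Lemma~\ref{lem:mr} therefore applies with $h=\O{\log\frac{dk}{\eps}+\log\log(n\Delta)}$ and gives the claimed bound for the summary. Beyond the summary, the algorithm holds two center sets from $\calC$ and a constant number of counters and cost values, which fit within the same bound.
\end{proof}

\appendix
\section{Coresets for Arbitrary Centers}
\label{app:coreset}
This appendix is not used in the proof of Theorem~\ref{thm:main}. We show that whenever \eqref{eq:final} holds, $Q$ is an $\O{\eps}$-coreset of $X_t$. Since \eqref{eq:final} is preserved under nonnegative linear combinations of cost functions, the following lemma suffices.

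\begin{lemma}
For every center set $C$, some nonnegative linear combination $g$ of the functions $\cost(\cdot,C')$ with $C'\in\calC$ satisfies $g(x)\approx_{\O{\eps}}\cost(x,C)$ for all $x\in[\Delta]^d$.
\end{lemma}
\begin{proof}
Delete the centers that are nearest to no point of $[\Delta]^d$. Suppose that a remaining center lies outside $[-M,M]^d$. Then some $x\in[\Delta]^d$ has $\dist(x,C)\ge M-\Delta$, which is at least $\frac1\eps$ times the diameter of $[\Delta]^d$. Hence $\dist(\cdot,C)$ is constant on $[\Delta]^d$ up to a factor $1\pm\eps$. The same is true for $C'=\{(M,\ldots,M)\}$, so we can take $g$ to be a multiple of $\cost(\cdot,C')$.

Otherwise, we round $C$ randomly in two steps. First, for each $y\in[\Delta]^d$ with $\dist(y,C)<\eps$, we replace all centers at distance less than $\eps$ from $y$ by a single center. We place it at $y+(\eps,0,\ldots,0)$ with probability $(\dist(y,C)/\eps)^z$, and at $y$ otherwise. No other center is closer than $\eps$ to $y$, so the expected cost of $y$ is exactly $\cost(y,C)$. For each remaining $x\in[\Delta]^d$, the affected centers were at distance at least $1-\eps$ and moved by at most $2\eps$, so its distance to the centers changes by a factor $1\pm3\eps$.

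Second, we move each center to the nearest point of $G$. The centers in $[\Delta]^d$ stay in place. The others are at distance at least $\eps$ from $[\Delta]^d$ and move by at most $\eps^2$, so all distances change by a factor $1\pm\eps$. The result is a random set $C'\in\calC$, and we take $g(x)=\Ex{\cost(x,C')}$.
\end{proof}

\end{document}
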